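\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\px}{\partial_x}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Fifth order KdV by one weighted estimate]
{Local well-posedness of the fifth order KdV equation by one weighted energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kwon's theorem that the equation
\begin{equation*}
\partial_tu+\px^5u+c_1\px u\,\px^2u+c_2u\,\px^3u=0
\end{equation*}
is locally well-posed in $H^s(\R)$ for $s>\frac52$. The proof consists of one weighted $L^2$ estimate, one linear dispersive estimate and a dyadic summation. It uses no modified energy, no commutator estimate and no Bourgain space.
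\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation belongs to a hierarchy of commuting Hamiltonian flows, in which it is followed by
\begin{equation}\label{hierarchy}
\partial_tu-\px^5u-30u^2\px u+20\px u\,\px^2u+10u\,\px^3u=0 .
\end{equation}
The integrability of \eqref{hierarchy} depends on the values of its coefficients, and water wave models lead to similar equations with other coefficients (see \cite{ponce}). The analytic difficulty lies in the quadratic terms, so one studies the problem
\begin{equation}\label{fifth}
\begin{cases}
\partial_tu+\px^5u+c_1\px u\,\px^2u+c_2u\,\px^3u=0,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
for a real-valued $u$ and arbitrary $c_1,c_2\in\R$. Our purpose is to give a simple proof of the following result of Kwon \cite[Theorem 1.1]{kwon}.

\begin{theorem}\label{lwp}
Let $s>\frac52$. There is $\delta=\delta(s,c_1,c_2)>0$ with the following property. Given $R>0$, put
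\[
T=(\delta/R)^{10/3}\quad\text{if }R\ge\delta,\qquad T=(\delta/R)^{10/(2s+3)}\quad\text{if }R<\delta .
\]
If $\|u_0\|_{H^s}<R$, then \eqref{fifth} has exactly one solution in the class
\begin{equation}\label{class}
u\in C([0,T],H^s(\R)),\qquad \px^3u\in L^1([0,T],L^\infty(\R)).
\end{equation}
The map $u_0\mapsto u$ is continuous from $\{\|u_0\|_{H^s}<R\}$ to $C([0,T],H^s(\R))$.
\end{theorem}

\begin{remark}
Taking $R=2\|u_0\|_{H^s}$ gives the lifespan $T\gtrsim\|u_0\|_{H^s}^{-10/3}$ of \cite{kwon} whenever $\|u_0\|_{H^s}\gtrsim1$. That bound is written in \cite{kwon} without a size restriction, but it is proved there by rescaling large data to small data, for which the lifespan obtained is $1$. Neither that proof nor ours gives the exponent $\frac{10}3$ as $\|u_0\|_{H^s}\to0$. By scaling, this would mean that the lifespan is controlled by the $L^2$ norm alone.
\end{remark}

Ponce \cite{ponce} proved local well-posedness for $s\ge4$, using dispersive smoothing and parabolic regularization. Kwon reached $s>\frac52$ by adding a cubic correction to the energy. His proof also needs a third order fractional commutator estimate, a local smoothing estimate with its own cubic correction, corrected energies for differences in $L^2$ and in $H^s$, and the earlier existence theory for smooth solutions. He showed as well that the solution map fails to be uniformly continuous; we do not revisit that second theorem. Kenig and Pilod \cite{KP} and Guo, Kwak and Kwon \cite{GKK} later reached $s\ge2$ by considerably longer arguments in short-time Bourgain spaces. A modified energy proof without dispersive estimates is available for $s>\frac72$ \cite{KP2}. For the integrable equation \eqref{hierarchy}, Bringmann, Killip and Vi\c{s}an \cite{BKV} proved global well-posedness in $H^{-1}$.

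Let $w$ be a derivative of a solution $u$, or the difference of two solutions. The $L^2$ energy estimate for $w$ produces the term $\int u_xw_x^2$, and the cubic corrections are designed to cancel it. We absorb it instead. One has
\[
\int u_xw_x^2=\frac12\int u_{xxx}w^2-\int u_xww_{xx},
\]
and Kato's identity for $\frac{d}{dt}\int\phi w^2$ contains the term $5\int\phi'w_{xx}^2$. So it suffices to find a bounded decreasing weight $\phi(x)$ with $-\phi'\gtrsim u^2+u_x^2$ at all times. The energy estimate and the local smoothing estimate then become one inequality.

Such a weight exists if both $u$ and $u_x$ obey a maximal function estimate. The estimate on unit time intervals, applied to $u$ in \cite{kwon}, would give this for $u_x$ only when $s>\frac{13}4$. Our main observation is that $s>\frac52$ is enough. At frequency $N$ and on a time interval of length $N^{-1}$, the maximal norm of $u_x$ and the Strichartz norm of $u_{xxx}$ cost the same factor $N^2$, and both bounds come from one kernel estimate. The nonlinear equation then has to be estimated only in $L^2$ and in $H^k$ with $k$ an integer. Everything in $H^s$ follows by summation.

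The tools themselves are not new. The weighted identity goes back to Kato \cite{kato}; for its fifth order form see \cite{ILP}. Using smoothing against the term $\int u_xw_x^2$ is Ponce's idea, and weights adapted to the coefficients are familiar from \cite{CKS,doi}. The $TT^*$ proof of the maximal estimate follows Kenig, Ponce and Vega \cite{KPV}. Frequency dependent time intervals are taken from Koch and Tzvetkov \cite{KT} and Kenig and Koenig \cite{KK}. Kwon used the same length $N^{-1}$ for the Strichartz norm, and maximal estimates on short intervals occur, for instance, in \cite{guo}. The summation is the Bona--Smith method \cite{BS} in the form of nonlinear interpolation \cite{BSc,ABITZ}, with the frequency envelopes of Tao \cite{tao}.

Section~\ref{notation} sets up the norms. The weighted estimate is proved in Section~\ref{energy} and the dispersive estimate in Section~\ref{linear}. Section~\ref{lwpproof} deduces Theorem~\ref{lwp} from them.

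\section{Notation and preliminaries}\label{notation}

Fix $s>\frac52$ and an integer $k\ge s+1$. The constant in $X\lesssim Y$ may depend on $s,k,c_1,c_2$ and on any displayed subscripts. We put $\jb{x}=(1+x^2)^{1/2}$, $Q_j=[j,j+1]$ and $H^\infty=\bigcap_\sigma H^\sigma$. A function $u(t,x)$ is called \emph{smooth} if $u\in C^1([0,T],H^\infty)$. For $n\ge1$ let $P_n$ be the sharp Fourier projection to $2^{n-1}<|\xi|\le2^n$, and let $P_0$ be the projection to $|\xi|\le1$.

To construct solutions we allow a viscosity $\nu\in[0,1]$. Let
\[
L=\partial_t+\px^5+\nu\px^4,\qquad S(t)=e^{-t(\px^5+\nu\px^4)}\quad(t\ge0),
\]
and consider
\begin{equation}\label{visc}
Lu+c_1u_xu_{xx}+c_2uu_{xxx}=0 .
\end{equation}
From now on $0<T\le1$. Unless stated otherwise, constants are independent of $\nu$ and $T$. The nonlinearity equals $\px\big(c_2uu_{xx}+\frac{c_1-c_2}2u_x^2\big)$, so it is continuous from $H^2$ to $H^{-1}$. In particular a distributional solution in $C([0,T],H^s)$ lies in $C^1([0,T],H^{-5/2})$.

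We use the norms
\begin{align*}
\|u\|_{Y^\sigma}^2&=\|u\|_{L^\infty_TH^\sigma_x}^2+\|Lu\|_{L^2_TH^{\sigma-1}_x}^2,\\
\|u\|_{Z(I)}^2&=\int_I\|u(t)\|_{W^{3,\infty}(\R)}^2\,dt+\sum_{j\in\Z}\sup_{t\in I}\|u(t)\|_{W^{1,\infty}(Q_j)}^2 ,
\end{align*}
and write $Z=Z([0,T])$.

We quote two classical inequalities. The first follows from the Gagliardo--Nirenberg inequality \cite{nirenberg} and H\"older's inequality: for $f\in H^\infty$ and integers $i,j\ge0$,
\begin{equation}\label{GN}
\|\px^if\,\px^jf\|_{L^2}\lesssim_{i,j}\|f\|_{L^\infty}\|\px^{i+j}f\|_{L^2}.
\end{equation}
The second is van der Corput's lemma \cite[Chapter VIII, \S1.2]{stein}: if $\Phi$ is real and $C^2$, $|\Phi''|\ge\Lambda>0$ on an interval $J$, and $\chi\in C^1_0(J)$, then
\begin{equation}\label{vdC}
\Big|\int e^{i\Phi}\chi\Big|\lesssim\Lambda^{-1/2}\|\chi'\|_{L^1}.
\end{equation}

\begin{lemma}\label{sum}
For every finite family of smooth functions $d_n$, $n\ge0$,
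\[
\Big\|\sum_nd_n\Big\|_{Y^s}^2\lesssim\sum_n\Big(2^{2ns}\|d_n\|_{Y^0}^2+2^{2n(s-k)}\|d_n\|_{Y^k}^2\Big).
\]
\end{lemma}

\begin{proof}
Let $W_n(\xi)=2^{2ns}+2^{2n(s-k)}\jb\xi^{2k}$ and $r_n=2^{-n}\jb\xi$. Since $0<s<k$,
\[
\sum_n\jb\xi^{2s}/W_n\le\sum_n\min\big(r_n^{2s},r_n^{2(s-k)}\big)\lesssim1 .
\]
By Cauchy--Schwarz, $\jb\xi^{2s}|\sum z_n|^2\lesssim\sum W_n|z_n|^2$ for all numbers $z_n$. Apply this to $z_n=\widehat{d_n}(t,\xi)$ and to $z_n=\jb\xi^{-1}\widehat{Ld_n}(t,\xi)$, and integrate.
\end{proof}

\begin{lemma}\label{parabolic}
Let $\nu>0$ and $u_0\in H^\infty$. Then \eqref{visc} has a smooth solution with data $u_0$ on a time interval whose length depends only on $\nu$ and an upper bound for $\|u_0\|_{H^4}$.
\end{lemma}

\begin{proof}
For $m\ge4$ the nonlinearity is Lipschitz from bounded subsets of $H^m$ to $H^{m-3}$. Also $\|S(t)\|_{H^\sigma\to H^{\sigma+\theta}}\lesssim_\theta(\nu t)^{-\theta/4}$ for $0<t\le1$, which is integrable in $t$ when $0\le\theta<4$. With $\theta=3$, Duhamel's formula is a contraction on a ball of $C([0,T],H^4)$ for small $T$. With $\theta=\frac72$, it shows that a solution in $C([0,T],H^m)$ lies in $C([0,T],H^{m+1/2})$. Hence the solution is smooth.
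\end{proof}

\section{Weighted energy}\label{energy}

Derivatives and differences of solutions satisfy linear equations of the same form, and the next lemma covers both. All functions in it are real.

\begin{lemma}[Weighted energy estimate]\label{weighted}
Let $u$ be smooth, let $a,b\in\R$, and let $0\le h\in L^1(0,T)$, with $|a|+|b|+\|u\|_Z+\|h\|_{L^1}\le M$. Suppose that $w\in C([0,T],H^{5/2})\cap C^1([0,T],H^{-5/2})$ satisfies, for almost every $t$,
\begin{gather}
Lw+auw_{xxx}+bu_xw_{xx}+pw_x=g,\label{lineq}\\
\|p(t)\|_{W^{1,\infty}}\le h(t),\qquad\|g(t)\|_{L^2}\le h(t)\|w(t)\|_{L^2}.\nonumber
\end{gather}
Then $\|w\|_{L^\infty_TL^2_x}\lesssim_M\|w(0)\|_{L^2}$. If also $\|h\|_{L^2}\le M$, then $\|w\|_{Y^0}\lesssim_M\|w(0)\|_{L^2}$.
\end{lemma}

\begin{proof}
All constants in this proof may depend on $M$. Put
\[
\mu_j=\sup_{0\le t\le T}\|u(t)\|_{W^{1,\infty}(Q_j)},\qquad
\omega(x)=\sum_{j\in\Z}\frac{\mu_j^2}{\jb{x-j}^2},\qquad
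\phi(x)=1+\int_x^\infty\omega .
\]
We have $\sum\mu_j^2\le M^2$, and every derivative of $\jb x^{-2}$ is $O(\jb x^{-2})$. Hence
\begin{equation}\label{weight}
1\le\phi\lesssim1,\qquad |u|+|u_x|\lesssim\sqrt\omega\lesssim1,\qquad |\phi^{(l)}|\lesssim_l\omega\quad(l\ge1).
\end{equation}
For a function $\zeta(x)$ which is bounded together with all its derivatives, integration by parts gives
$\int\zeta w_x^2=\frac12\int\zeta''w^2-\int\zeta ww_{xx}$, and with it
\begin{align*}
\int\zeta w\,\px^3w&=-\frac32\int\zeta'ww_{xx}+\frac14\int\zeta'''w^2,\\
\int\zeta w\,\px^4w&=\int\zeta w_{xx}^2+2\int\zeta''ww_{xx}-\frac12\int\zeta^{(4)}w^2,\\
\int\zeta w\,\px^5w&=-\frac52\int\zeta'w_{xx}^2-\frac52\int\zeta'''ww_{xx}+\frac34\int\zeta^{(5)}w^2 .
\end{align*}
The last line uses $2w\px^5w=\px\big[\px^4(w^2)-5\px^2(w_x^2)+5w_{xx}^2\big]$. By density these identities hold for $w\in H^{5/2}$, with the left sides read as pairings of $H^{5/2}$ and $H^{-5/2}$. In the same sense $\frac d{dt}\int\phi w^2=2\int\phi ww_t$. Inserting \eqref{lineq} and using $\phi'=-\omega$, we obtain
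\[
\frac d{dt}\int\phi w^2+\int(5\omega+2\nu\phi)w_{xx}^2=\int Aww_{xx}+\int Bw^2+2\int\phi gw,
\]
where
\begin{align*}
A&=5\phi'''-4\nu\phi''+3a(\phi u)_x-2b\phi u_x,\\
B&=-\tfrac32\phi^{(5)}+\nu\phi^{(4)}-\tfrac a2(\phi u)_{xxx}+(\phi p)_x .
\end{align*}
By \eqref{weight}, $|A|\lesssim\sqrt\omega$ and $|B|\lesssim1+\|u(t)\|_{W^{3,\infty}}+h(t)$. In particular $|Aww_{xx}|\le\omega w_{xx}^2+Cw^2$, so that
\[
\frac d{dt}\int\phi w^2+4\int\omega w_{xx}^2\le C\big(1+\|u(t)\|_{W^{3,\infty}}+h(t)\big)\int\phi w^2 .
\]
Gronwall's inequality gives
\begin{equation}\label{smoothing}
\|w\|_{L^\infty_TL^2_x}+\|\sqrt\omega\,w_{xx}\|_{L^2_TL^2_x}\lesssim\|w(0)\|_{L^2},
\end{equation}
which contains the first claim. For the second, rewrite \eqref{lineq} as
\[
Lw=-\px(auw_{xx}+pw)+(a-b)u_xw_{xx}+p_xw+g .
\]
Thus $\|Lw\|_{H^{-1}}\lesssim\|\sqrt\omega\,w_{xx}\|_{L^2}+h\|w\|_{L^2}$, and \eqref{smoothing} applies.
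\end{proof}

\begin{proposition}\label{integer}
Let $u,v$ be smooth solutions of \eqref{visc} with $\|u\|_Z,\|v\|_Z\le M$. Then
\begin{align}
\|u-v\|_{Y^0}&\lesssim_M\|u(0)-v(0)\|_{L^2},\label{lip}\\
\|u\|_{Y^l}&\lesssim_{M,l}\|u(0)\|_{H^l}\qquad(l=3,4,\dots).\label{tame}
\end{align}
If $v$ is only a solution in the class \eqref{class}, then still
\begin{equation}\label{weakstrong}
\|u-v\|_{L^\infty_TL^2_x}\lesssim_{M,v}\|u(0)-v(0)\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
The difference $w=u-v$ satisfies
\[
Lw+c_2uw_{xxx}+c_1u_xw_{xx}+c_1v_{xx}w_x=-c_2v_{xxx}w .
\]
Lemma~\ref{weighted} with $h=C\|v(t)\|_{W^{3,\infty}}$ gives \eqref{lip}. It also gives \eqref{weakstrong}, because $\|v\|_{W^{3,\infty}}\lesssim\|v\|_{H^s}+\|v_{xxx}\|_{L^\infty}$ is integrable in time in the class \eqref{class}.

By the Leibniz rule, $w=\px^lu$ satisfies \eqref{lineq} with
\[
a=c_2,\qquad b=c_1+lc_2,\qquad p=\Big((l+1)c_1+\tbinom l2c_2\Big)u_{xx},
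\]
and with $g$ a linear combination of the products $\px^i(u_{xxx})\,\px^j(u_{xxx})$, $i+j=l-3$. By \eqref{GN}, $\|g\|_{L^2}\lesssim_l\|u_{xxx}\|_{L^\infty}\|w\|_{L^2}$. So Lemma~\ref{weighted} with $h=C_l\|u(t)\|_{W^{3,\infty}}$ bounds $\|\px^lu\|_{Y^0}$. The case $v=0$ of \eqref{lip} bounds $\|u\|_{Y^0}$, and these two bounds together give \eqref{tame}.
\end{proof}

\section{Linear estimate}\label{linear}

We now control the norm $Z$. The argument is linear, and it accounts for the threshold $\frac52$.

\begin{lemma}[Short-time estimate]\label{short}
Let $n\ge0$, $N=2^n$ and $I=[0,N^{-1}]$. Then
\[
\|S(t)P_nf\|_{Z(I)}\lesssim N^2\|P_nf\|_{L^2}.
\]
\end{lemma}

\begin{proof}
For $0\le l\le3$ we can write $\px^lP_n=N^l\psi(D/N)P_n$, where $D=-i\px$. Here $\psi$ belongs to a fixed finite subset of $C_0^\infty(\R)$, and vanishes near the origin if $N>1$. The norm $Z$ has three derivatives in its first part and one in its second. It therefore suffices to show that $Uf=S(t)\psi(D/N)f$ satisfies
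\begin{equation}\label{two}
\|Uf\|_{L^2_IL^\infty_x}\lesssim N^{-1}\|f\|_{L^2},\qquad
\|Uf\|_{\ell^2_jL^\infty(I\times Q_j)}\lesssim N\|f\|_{L^2}.
\end{equation}

The operator $UU^*$ on $I\times\R$ has the kernel
\[
K(t,t',x-x')=\frac N{2\pi}\int e^{i(y\eta-\tau\eta^5)}\,e^{-\theta\eta^4}|\psi(\eta)|^2\,d\eta ,
\]
where $y=N(x-x')$, $\tau=N^5(t-t')$ and $\theta=\nu N^4(t+t')\ge0$. The amplitude is bounded in $C^2$ uniformly in $\theta$, since either $\psi$ vanishes near $0$ or $\theta\le2$. If $N>1$, then \eqref{vdC} on each side of the origin gives $|K|\lesssim N\jb\tau^{-1/2}$. If $N=1$ this bound is trivial, as $|\tau|\le1$. If $|y|\ge C|\tau|$ with $C$ large, the derivative of the phase has size $|y|$, and two integrations by parts give $|K|\lesssim N\jb y^{-2}$. It follows that $|K|\lesssim N\jb y^{-1/2}$ in all cases. Since $|\tau|\le N^4$, we have shown that for $t,t'\in I$
\begin{align*}
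|K(t,t',z)|&\lesssim\min\big(N,\ N^{-3/2}|t-t'|^{-1/2},\ N^{1/2}|z|^{-1/2}\big),\\
|K(t,t',z)|&\lesssim N^{-1}|z|^{-2}\qquad\text{if }|z|\ge CN^3 .
\end{align*}
Now
\[
\int_{|t|\le1/N}N^{-3/2}|t|^{-1/2}\,dt\lesssim N^{-2},\qquad
\sum_{j\in\Z}\ \sup_{t,t'\in I,\ |z-j|\le1}|K|\lesssim N+N^{1/2}N^{3/2}\lesssim N^2 .
\]
By Young's inequality, $UU^*$ maps $L^2_IL^1_x$ to $L^2_IL^\infty_x$ with norm $O(N^{-2})$, and maps $\ell^2_jL^1(I\times Q_j)$ to $\ell^2_jL^\infty(I\times Q_j)$ with norm $O(N^2)$. Since $\|U^*G\|_{L^2}^2=(UU^*G,G)$, duality gives \eqref{two}.
\end{proof}

\begin{proposition}\label{embed}
Every smooth function $u$ satisfies $\|u\|_Z\lesssim\|u\|_{Y^s}$.
\end{proposition}

\begin{proof}
Let $N=2^n$, and divide $[0,T]$ into $N$ intervals of length at most $N^{-1}$. On such an interval $I$, with left endpoint $t_0$,
\[
P_nu(t)=S(t-t_0)P_nu(t_0)+\int_I\mathbf 1_{t'\le t}\,S(t-t')P_nLu(t')\,dt' .
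\]
By Minkowski's inequality, Lemma~\ref{short} and Cauchy--Schwarz in $t'$,
\[
\|P_nu\|_{Z(I)}\lesssim N^2\|P_nu\|_{L^\infty_TL^2_x}+N^{3/2}\|P_nLu\|_{L^2_IL^2_x}.
\]
Both parts of the norm $Z$ satisfy $\|\cdot\|_Z^2\le\sum_I\|\cdot\|_{Z(I)}^2$. Therefore
\[
\|P_nu\|_Z\lesssim N^{5/2}\|P_nu\|_{L^\infty_TL^2_x}+N^{3/2}\|P_nLu\|_{L^2_TL^2_x}\lesssim N^{5/2-s}\|u\|_{Y^s},
\]
and we can sum in $n$ because $s>\frac52$.
\end{proof}

\section{Proof of Theorem~\ref{lwp}}\label{lwpproof}

The equation \eqref{fifth} is invariant under $u\mapsto\lambda^{-2}u(\lambda^{-5}t,\lambda^{-1}x)$, which replaces $T$ by $\lambda^5T$ and preserves the class \eqref{class}. The rescaled data have $H^s$ norm at most $\max(\lambda^{-3/2},\lambda^{-3/2-s})\|u_0\|_{H^s}$. For $T$ as in the theorem and $\lambda=T^{-1/5}$, this maximum equals $\delta/R$. So it is enough to treat $R=\delta$ and $T=1$.

Write $f=u_0$ and $f_n=\sum_{m\le n}P_mf$, and set
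\[
\gamma_n(f)=\sum_{m\ge0}2^{-|n-m|}\,2^{ms}\|P_mf\|_{L^2},\qquad
\Gamma_n(f)=\Big(\sum_{m\ge n}\gamma_m(f)^2\Big)^{1/2}.
\]
Each $\Gamma_n$ is a seminorm. By Young's inequality $\Gamma_n(f)\le\Gamma_0(f)\lesssim\|f\|_{H^s}$, and so $\Gamma_n(f)\to0$ as $n\to\infty$. Since $k-s\ge1$,
\begin{equation}\label{data}
\|P_nf\|_{L^2}\le2^{-ns}\gamma_n(f),\qquad\|f_n\|_{H^k}\lesssim2^{n(k-s)}\gamma_n(f).
\end{equation}

\subsection{A priori bound}

\begin{lemma}\label{telescope}
Let $u^0,\dots,u^n$ be smooth solutions of \eqref{visc} on $[0,T]$ with data $f_0,\dots,f_n$, all of $Y^s$ norm at most $1$. Put $u^{-1}=0$. Then
\begin{equation}\label{tail}
\|u^n-u^{m-1}\|_{Y^s}\lesssim\Gamma_m(f)\qquad(0\le m\le n).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{embed} these solutions have $Z$ norm $O(1)$. So \eqref{lip}, \eqref{tame} and \eqref{data} show that $d_i=u^i-u^{i-1}$ satisfies
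\[
\|d_i\|_{Y^0}\lesssim2^{-is}\gamma_i(f),\qquad\|d_i\|_{Y^k}\lesssim2^{i(k-s)}\gamma_i(f).
\]
Apply Lemma~\ref{sum} to $d_m+\dots+d_n$.
\end{proof}

\begin{proposition}\label{apriori}
There is $\delta>0$ such that, for $\|f\|_{H^s}<\delta$, $\nu\in[0,1]$ and $n\ge0$, equation \eqref{visc} has a smooth solution $u^n$ on $[0,1]$ with data $f_n$ and $\|u^n\|_{Y^s}\le1$.
\end{proposition}

\begin{proof}
First let $\nu>0$. Construct $u^0,\dots,u^n$ by Lemma~\ref{parabolic}, and continue them as far as possible within $[0,1]$. For $T$ in their common interval of existence, let $F(T)$ be the largest of their $Y^s$ norms on $[0,T]$. The function $F$ is continuous, and $F(0+)<\delta$. By \eqref{tail} with $m=0$, applied to each of these solutions, $F(T)\le1$ implies $F(T)\le C\delta$, with $C\ge1$ independent of $n$ and $\nu$. Take $\delta=1/(2C)$. By continuity, $F\le\frac12$ on the whole interval. Propositions~\ref{embed} and~\ref{integer} then give
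\begin{equation}\label{high}
\|u^m\|_{L^\infty_TH^l_x}\lesssim_l\|f_m\|_{H^l}\qquad(m\le n,\ l\ge3).
\end{equation}
By the case $l=4$ and Lemma~\ref{parabolic}, the common interval of existence is $[0,1]$.

Now keep $n$ fixed and let $\nu\to0$. By \eqref{high} and the equation, $u^n$ is bounded in $C^1([0,1],H^l)$ for every $l$, uniformly in $\nu$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly together with all $x$-derivatives. The limit solves \eqref{fifth} with data $f_n$. It is Lipschitz in time with values in every $H^l$, and hence smooth by the equation. The bound on the $Y^s$ norm passes to the limit by weak lower semicontinuity.
\end{proof}

\subsection{Strong convergence and uniqueness}

From now on $\nu=0$ and $T=1$. Let $\|f\|_{H^s}<\delta$, and let $u^n$ be as in Proposition~\ref{apriori}. By \eqref{tail} the sequence $u^n$ is Cauchy in $Y^s$, and by Proposition~\ref{embed} it is Cauchy in $Z$. Its limit $u$ therefore satisfies
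\[
u\in C([0,1],H^s),\qquad u_{xxx}\in L^2([0,1],L^\infty)\subset L^1([0,1],L^\infty),
\]
and
\begin{equation}\label{rate}
\|u-u^n\|_{L^\infty_TH^s_x}\lesssim\Gamma_n(f).
\end{equation}
The nonlinearity is continuous from $H^2$ to $H^{-1}$, so $u$ solves \eqref{fifth} with data $f$.

Let $v$ be any solution in the class \eqref{class} with data $f$. The norms $\|u^n\|_Z$ are bounded, so \eqref{weakstrong} gives
\[
\|u^n-v\|_{L^\infty_TL^2_x}\lesssim_v\|f_n-f\|_{L^2}\longrightarrow0 .
\]
Hence $v=u$.

\subsection{Continuous dependence}

Let $\tilde f$ be another element of the ball, with solution $\tilde u$ and approximations $\tilde u^n$. By \eqref{lip}, \eqref{tame} and the inequality $\|\cdot\|_{H^s}\le\|\cdot\|_{L^2}^{1-s/k}\|\cdot\|_{H^k}^{s/k}$,
\[
\|u^n-\tilde u^n\|_{L^\infty_TH^s_x}\le C_n\|f-\tilde f\|_{L^2}^{1-s/k},
\]
with $C_n$ independent of $f$ and $\tilde f$. Also $\Gamma_n(\tilde f)\le\Gamma_n(f)+C\|f-\tilde f\|_{H^s}$. So \eqref{rate} gives
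\[
\|u-\tilde u\|_{L^\infty_TH^s_x}\lesssim\Gamma_n(f)+\|f-\tilde f\|_{H^s}+C_n\|f-\tilde f\|_{L^2}^{1-s/k}.
\]
Let $\tilde f\to f$ in $H^s$, and then let $n\to\infty$. This shows that the solution map is continuous, and Theorem~\ref{lwp} is proved. \qed

\end{document}
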